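\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheoremA}{Theorem A}
\newtheorem*{maintheoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\edim}{\operatorname{edim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fx}{\mathfrak{x}}
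\newcommand{\fy}{\mathfrak{y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Hilbert functions under flat extensions]{Lech's inequality, the Lech--Hironaka problem, and uniform comparison of Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism of Noetherian local rings. The strongest form of the Lech--Hironaka problem asks whether $\mu(\fm^j)\le\mu(\fn^j)$ for every $j$. We prove this up to a factor $4\cdot 3^cc!$, where $c$ is any positive integer that either bounds the embedding codimension of the closed fiber or satisfies $\mu(\fn^j)<\binom{j+c}{c}$. In particular, $\mu(\fm^j)$ is bounded by a universal function of $\mu(\fn^j)$. We also remove the factor for two families of closed fibers. One of them contains the quotients of an equicharacteristic regular local ring of dimension at least two by all large powers of any ideal of finite colength.
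\end{abstract}

\maketitle

\section{Introduction}

Lech's inequality \cite{Lech60} bounds the multiplicity of an ideal of finite colength by a constant times its colength. Lech used it to show that $e(R)\le d!\,e(S)$ whenever $(R,\fm)\to(S,\fn)$ is a flat local homomorphism and $d=\dim R$, and he conjectured that the factor $d!$ is unnecessary. Klein, Ma, Quy, Smirnov and Yao \cite{KMQSY19} turned Lech's inequality into a two-sided uniform comparison of colength and multiplicity. After progress by Ma \cite{Ma17,Ma23} and Meng \cite{Meng21}, Lech's conjecture was recently proved in \cite{OAI26}; see also \cite{Ma26}.

The multiplicity records only the asymptotic growth of the Hilbert function $H_R(j)=\mu(\fm^j)$, and Lech also asked about the function itself. Write $H^{(0)}_R=H_R$ and $H_R^{(i+1)}(j)=\sum_{u\le j}H_R^{(i)}(u)$.

\begin{question}[Lech, Hironaka]\label{q:LH}
Let $R\to S$ be a flat local homomorphism of Noetherian local rings of the same dimension. Is $H_R^{(i)}(j)\le H_S^{(i)}(j)$ for all $j$?
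\end{question}

Lech \cite{Lech64} asked this for some $i$, and Hironaka \cite{Hir70} for $i=1$. The case $i=0$ is the strongest, and it is the one we study. Lech proved $H_R(1)\le H_S(1)$ and answered his question when the closed fiber is a complete intersection. Larfeldt and Lech \cite{LL81} related the problem to the behavior of Hilbert functions under localization in rings that need not be excellent. B.~Herzog \cite{Her94} treated many fibers by showing that they force $\gr_\fn S$ to be flat over $\gr_\fm R$, a property called tangential flatness.

Lech's conjecture gives no information about a prescribed degree $j$. Indeed, in studying $H_R(j)$ one may replace $R$ by $R/\fm^{j+1}$, and over an Artinian ring the conjecture is trivial. Our main result compares the two Hilbert functions in each degree, for every flat local homomorphism.

\begin{maintheoremA}[Theorem \ref{thm:uniform}]
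Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism of Noetherian local rings with closed fiber $F$. Let $j$ and $c$ be positive integers satisfying one of the conditions
\[
H_R(j)\le\binom{j+c}{c},\qquad H_S(j)<\binom{j+c}{c},\qquad \edim F-\dim F\le c .
\]
Then
\[
H_R(j)\le 4\cdot 3^c\,c!\cdot H_S(j).
\]
\end{maintheoremA}

Nothing is assumed about characteristics or residue fields. The first condition holds for all $j$ if $\edim R\le c+1$, so a single constant serves all flat extensions of $R$ and all degrees. By the second condition, $H_R(j)$ is bounded in terms of the number $H_S(j)$ alone (Corollary \ref{cor:universal}). We know of no earlier bound of this kind, even for $j=2$.

We do not settle Question \ref{q:LH} in general: our method does not remove the constant for an arbitrary fiber. It does remove it in the following cases.

\begin{maintheoremB}[Corollary \ref{cor:long} and Theorem \ref{thm:thick}]
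Let $R\to S$ be a flat local homomorphism of Noetherian local rings with Artinian closed fiber $F$. Then $H_R(j)\le H_S(j)$ for all $j$ under either of the following hypotheses.
\begin{enumerate}
\item For some $c\ge1$ we have $\edim R\le c+1$ and $l(F)\ge (c+1)^cs+3^{c+1}s^c$, where $s$ is the Loewy length of $F$.
\item $F\cong P/I$, where $(P,\fp)$ is a regular local ring of dimension $c\ge2$ containing a field, and there are a parameter ideal $J$ of $P$ and nonnegative integers $a,r,t$ with
\[
\fp^t\subseteq J,\qquad J^{a+r}\subseteq I\subseteq J^a,\qquad a\ge 8ct(r+1).
\]
\end{enumerate}
\end{maintheoremB}

Part (2) puts no restriction on $R$. For any $\fp$-primary ideal $\fa$, it applies to $I=\fa^n$ and to $I=\overline{\fa^n}$ once $n\ge 8c^2e(\fa)+c-1$ (Corollary \ref{cor:powers}). Tangential flatness can fail for such fibers:

\begin{example}
Let $K$ be a field, $R=K[[t_1,\dots,t_c]]$ and
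\[
S=R[[x_1,\dots,x_c]]/(t_1-x_1^2,\dots,t_c-x_c^2)^a .
\]
Then $S$ is flat over $R$ with closed fiber $K[[x]]/(x_1^2,\dots,x_c^2)^a$. Since $\gr_\fn S=K[t,x]/(t)^a$, the map $\gr_\fm R\to\gr_\fn S$ vanishes in all degrees $j\ge a$.
\end{example}

The idea behind Theorem A is as follows. When $\fm^{j+1}=0$, the ideal $\fm^jS$ is a free $F$-module of rank $H_R(j)$, and it lies inside $\fn^j$, which has $H_S(j)$ generators. After degenerating to monomials, $\fm^jS$ becomes a union of antichains. The volume count underlying Lech's inequality bounds the number of these antichains by $c!\,l(F)$. Green's hyperplane restriction theorem then compares their sizes with $H_S(j)$, and the factor $l(F)$ cancels. We do not use \cite{OAI26} or \cite{Ma26}.

Section 2 contains the estimates for graded algebras. In Section 3 we deduce Theorem A, the first part of Theorem B, and an inequality for localization. Section 4 proves the second part of Theorem B. Throughout, local rings are Noetherian, $l(-)$ denotes length, and the Loewy length of an Artinian local ring is the least $s$ such that the $s$-th power of its maximal ideal is zero.

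\section{Two estimates for graded algebras}

In this section $K$ is an infinite field. For a standard graded $K$-algebra $B$ we write $H_B(u)=\dim_KB_u$ and $B_{[k,n]}=B_{\ge k}/B_{>n}$. We will use several times that, for a module $M$ of finite length and a ring element $z$,
\begin{equation}\label{eq:dilworth}
l(0:_Mz^s)=l(M/z^sM)\le s\cdot l(M/zM).
\end{equation}
This way of bounding submodules is familiar from J.~Watanabe's work on Dilworth numbers \cite{Wat87}.

\subsection{Growth after a given degree}
Let $u\ge1$, and let $h=\sum_{i=1}^u\binom{m_i}{i}$, with $m_u>\dots>m_1\ge0$, be the $u$-th Macaulay representation of an integer $h\ge 0$. Put $h_{\langle u\rangle}=\sum_i\binom{m_i-1}{i}$, where $\binom mi=0$ for $m<i$. Green's theorem (\cite{Green89}, \cite[Theorem 4.2.12]{BH98}) states that
\[
H_{B/zB}(u)\le H_B(u)_{\langle u\rangle}
\]
for a general linear form $z$. We need it in a proportional form. Such a form, with a constant depending on the number of variables, appears in \cite{Greco15}.

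\begin{lemma}\label{lem:numerical}
If $u\ge1$, $e\ge0$ and $0\le h\le\binom{u+e}{u}$, then $h_{\langle u\rangle}\le \frac{e}{u+e}\,h$.
\end{lemma}

\begin{proof}
We may assume $h>0$, and we use induction on $u$. For $u=1$ the assertion is $h-1\le eh/(e+1)$, which is equivalent to $h\le e+1$. For $u\ge2$ write $h=\binom mu+h'$ with $m\ge u$ and $0\le h'<\binom m{u-1}$. By induction,
\[
h_{\langle u\rangle}=\binom{m-1}{u}+h'_{\langle u-1\rangle}\le\frac{m-u}{m}\binom mu+\frac{m-u+1}{m}\,h'.
\]
If $m=u+e$, then $h'=0$ and we are done. Otherwise $m+1\le u+e$. The right side, divided by $\binom mu+h'$, increases with $h'$. At $h'=\binom m{u-1}$ this ratio equals
\[
\binom mu\Big/\binom{m+1}{u}=\frac{m+1-u}{m+1}\le\frac e{u+e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:growth}
Let $B$ be a standard graded $K$-algebra, and let $k,e\ge0$. Suppose that $H_B(u)\le\binom{u+e}{e}$ for all $u>k$. Then for $n\ge k$ and a general linear form $z$,
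\[
H_B(n)\le l\big(B_{[k,n]}/zB_{[k,n]}\big)\le\Big(\frac{n+1}{k+1}\Big)^eH_B(k).
\]
\end{lemma}

\begin{proof}
The middle term is $\sigma_n=H_B(k)+\sum_{u=k+1}^nH_{B/zB}(u)$. The first inequality follows from $H_B(u)\le H_B(u-1)+H_{B/zB}(u)$. For $k<u\le n$, Green's theorem and Lemma \ref{lem:numerical} give
\[
\sigma_u-\sigma_{u-1}\le\frac e{u+e}H_B(u)\le\frac e{u+e}\sigma_u .
\]
Hence $\sigma_u\le\frac{u+e}{u}\sigma_{u-1}\le(\frac{u+1}u)^e\sigma_{u-1}$. Multiplying these inequalities proves the lemma.
\end{proof}

\subsection{Submodules annihilated by an ideal}
Let $Q=K[Y_1,\dots,Y_c]$ with $c\ge1$. Fix a proper homogeneous ideal $\fa\subseteq Q$ and an integer $s$ with $Q_s\subseteq\fa$, and set
\[
v=\min\{c!\,l(Q/\fa),\ s^c\}.
\]

\begin{lemma}\label{lem:antichain}
Let $M$ be a finitely generated graded $Q$-module generated in degree $0$, and suppose that $\fa^{k+1}M=0$ for some $k\ge0$. If $E\subseteq M$ is a graded submodule with $\fa E=0$, then
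\[
l(E_{\ge ck})\le\frac{c\,v}{k+1}\sum_{u=0}^{2k}\dim_KM_u .
\]
\end{lemma}

\begin{proof}
Write $M=Q^h/U$ and $E=V/U$, where the basis $e_1,\dots,e_h$ has degree $0$. Fix a monomial order on $Q$, extend it to $Q^h$, and put $\fb=\ini(\fa)$. Then
\[
\fb^{k+1}Q^h\subseteq\ini(U)\quad\text{and}\quad\fb\cdot\ini(V)\subseteq\ini(U).
\]
Call a monomial $Y^pe_m$ \emph{standard} if it is not in $\ini(U)$. In each degree, the dimension of $M$ is the number of standard monomials, and the dimension of $E$ is the number of standard monomials in $\ini(V)$.

\begin{claim}\label{claim:cover}
$\NN^c$ is a union of at most $v$ sets of the form $C=\rho+\NN\alpha_1+\dots+\NN\alpha_c$, where $\rho\in\NN^c$, the $\alpha_i$ are linearly independent, $Y^{\alpha_i}\in\fb$, and the $i$-th coordinate of $\alpha_i$ is positive.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\Omega$ be the complement in $\RR_{\ge0}^c$ of the Newton polyhedron of $\fb$. It is covered by the cubes $\beta+[0,1)^c$ with $Y^\beta\notin\fb$; this is the usual proof of Lech's inequality for monomial ideals. It also lies in the simplex where the coordinate sum is at most $s$. Hence $c!\operatorname{vol}(\Omega)\le v$.

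Triangulate the compact faces of the Newton polyhedron without adding vertices. The vertices $\alpha_1,\dots,\alpha_c$ of a maximal simplex are linearly independent exponents of monomials in $\fb$. The cones over these simplices cover $\RR^c_{\ge0}$, and the numbers $|\det(\alpha_1,\dots,\alpha_c)|$ add up to $c!\operatorname{vol}(\Omega)$. The lattice points of one cone form $|\det(\alpha_1,\dots,\alpha_c)|$ sets $\rho+\sum\NN\alpha_i$, one for each lattice point $\rho$ of $\sum[0,1)\alpha_i$. Some term in the expansion of the determinant is nonzero, so the $\alpha_i$ can be numbered as required.
\end{proof}

Fix one of these sets $C$ and an index $1\le i\le c$. Let $\mathcal B$ be the set of standard monomials $Y^pe_m\in\ini(V)$ with $p\in C$ and $p_i\ge k$. For such a monomial write $p=\rho+\sum n_t\alpha_t$ with $n=(n_1,\dots,n_c)\in\NN^c$. By Claim \ref{claim:cover}, $n\le p$ coordinatewise. Also $|n|\le k$, since $Y^p\in\fb^{|n|}$ and $Y^pe_m$ is standard. For $0\le u\le k$, let $n(u)$ be the vector obtained from $n$ by changing its $i$-th coordinate to $u$. Then $n(u)\le p$. Thus
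\[
Y^{n(0)}e_m,\ \dots,\ Y^{n(k)}e_m
\]
are $k+1$ standard monomials of degree at most $2k$.

Distinct elements of $\mathcal B$ give disjoint lists. Otherwise there would be $Y^pe_m$ and $Y^{p'}e_m$ in $\mathcal B$ whose vectors $n,n'$ differ only in the $i$-th coordinate, say with $n_i'>n_i$. Then $p'=p+(n'_i-n_i)\alpha_i$, so $Y^{p'}e_m\in\fb\cdot\ini(V)$ is not standard, a contradiction. We conclude that
\[
(k+1)\,|\mathcal B|\le\sum_{u=0}^{2k}\dim_KM_u .
\]
A monomial of degree at least $ck$ has an exponent that is at least $k$. Summing over the at most $cv$ pairs $(C,i)$ therefore proves the lemma.
\end{proof}

We now combine the two estimates.

\begin{proposition}\label{prop:graded}
Let $Q\to B$ be a homomorphism of standard graded $K$-algebras, and let $k\ge0$. Suppose that
\[
B_{\ge k}=Q\cdot B_k,\qquad \fa^{k+1}B=0,\qquad H_B(u)\le\binom{u+c}c\ \text{ for all }u>k .
\]
If $E\subseteq B_{\ge k}$ is a homogeneous ideal annihilated by $\fa$ and by $B_s$, then
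\[
l(E)\le\big((c+1)^cs+3^{c+1}v\big)H_B(k).
\]
\end{proposition}

\begin{proof}
First consider the degrees less than $(c+1)k$, which contribute only if $k\ge1$. Put $n=(c+1)k-1$ and choose a general linear form $z\in B$. The image of $E$ in $B_{[k,n]}$ is annihilated by $z^s$. By \eqref{eq:dilworth} and Lemma \ref{lem:growth}, its length is at most $s(c+1)^cH_B(k)$.

For the other degrees, apply Lemma \ref{lem:antichain} to $B_{\ge k}$, shifted so that it is generated in degree $0$. Together with Lemma \ref{lem:growth}, this gives
\begin{align*}
l(E_{\ge(c+1)k})&\le\frac{cv}{k+1}\sum_{u=k}^{3k}\Big(\frac{u+1}{k+1}\Big)^cH_B(k)\\
&\le cv\,H_B(k)\int_1^3\tau^c\,d\tau\le3^{c+1}v\,H_B(k).\qedhere
\end{align*}
\end{proof}

\section{The uniform bound: proof of Theorem A}

We begin with Artinian fibers, for which we prove a more precise inequality.

\begin{theorem}\label{thm:artinian}
Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism whose closed fiber $F$ is Artinian of Loewy length $s$. Let $j,c\ge1$, and suppose that either
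\begin{enumerate}
\item[(a)] $H_S(j)<\binom{j+c}c$, or
\item[(b)] $\edim F\le c$.
\end{enumerate}
Then
\[
H_R(j)\,l(F)\le\Big((c+1)^cs+3^{c+1}\min\{c!\,l(F),\,s^c\}\Big)H_S(j).
\]
\end{theorem}

\begin{proof}
Replace $S$ by $S[T]_{\fn S[T]}$, and then reduce both rings modulo $\fm^{j+1}$. None of the numbers in the statement changes. Thus we may assume that $K=S/\fn$ is infinite and that $\fm^{j+1}=0$. In particular, $S$ is Artinian.

Let $G=\gr_\fn S$, and let $E\subseteq G_{\ge j}$ be the ideal of initial forms of $\fm^jS$. By flatness, $\fm^jS$ is a free $F$-module of rank $H_R(j)$. Hence
\begin{equation}\label{eq:E}
l(E)=H_R(j)\,l(F).
\end{equation}
Since $\fn^s\subseteq\fm S$, we have $G_sE=0$.

We next choose $y_1,\dots,y_c\in\fn$ and write $\fy=(y_1,\dots,y_c)$. In case (a), the theorem of Eakin and Sathaye \cite{ES76} provides such elements with $\fn^j=\fy\fn^{j-1}$. In case (b), we choose them so that $\fn=\fm S+\fy$. Map $Q=K[Y_1,\dots,Y_c]$ to $G$ by sending $Y_i$ to the class of $y_i$ in $G_1$, and let $\fa$ be the kernel of the surjection
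\[
Q\longrightarrow\bigoplus_{u\ge0}\fy^uF/\fn\fy^uF .
\]
Then $\fa$ is a proper homogeneous ideal, $Q_s\subseteq\fa$, and $l(Q/\fa)\le l(F)$. So the number $v$ of Section 2 is at most $\min\{c!\,l(F),s^c\}$.

Let $f\in\fa$ be a form of degree $u$. After lifting its coefficients to $S$, we have $f(y)\in\fm S+\fn\fy^u$. The image of $f$ in $G_u$ is therefore the class of an element of $\fm S\cap\fn^u$. Let $V_i\subseteq G_i$ be the $K$-span of the classes of the elements of $\fm^i$. Since $\fm^{j+1}=0$, it follows that
\begin{equation}\label{eq:kill}
\fa E=0\qquad\text{and}\qquad\fa^{j-i+1}V_i=0\quad\text{for }0\le i\le j.
\end{equation}

In case (a) we have $G_{\ge j}=Q\cdot G_j$, and $\fa^{j+1}G=0$ by \eqref{eq:kill} with $i=0$. Macaulay's bound \cite[Theorem 4.2.10]{BH98} gives $H_G(u)\le\binom{u+c}{c}$ for all $u\ge j$. The theorem now follows from \eqref{eq:E} and Proposition \ref{prop:graded}, with $B=G$ and $k=j$.

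In case (b) we have $G=\sum_{i=0}^jQV_i$. Choose $Q$-module generators $\nu_1,\dots,\nu_N$ of $G$ with $\nu_m\in V_{i_m}$, and put $G^m=Q\nu_1+\dots+Q\nu_m$ and $k_m=j-i_m$. Then $G^m/G^{m-1}\cong B^m(-i_m)$ for a graded quotient ring $B^m$ of $Q$. By \eqref{eq:kill}, $\fa^{k_m+1}B^m=0$. The module $(E\cap G^m)/(E\cap G^{m-1})$ corresponds to a homogeneous ideal $E^m\subseteq B^m_{\ge k_m}$ annihilated by $\fa$, and hence by $Q_s$. So Proposition \ref{prop:graded} applies to $E^m\subseteq B^m$, with $k=k_m$, whenever $B^m\neq0$. Since
\[
\sum_ml(E^m)=l(E)\qquad\text{and}\qquad\sum_mH_{B^m}(k_m)=H_S(j),
\]
adding the resulting inequalities completes the proof.
\end{proof}

For fibers of positive dimension we use Bennett's localization inequality \cite[Theorem 2]{Ben70}, in the sharper form due to Singh \cite{Sin74} (see also \cite[Chapter 2]{CJS20}). It states that, if $S$ is a complete local ring and $\fq$ is a prime ideal with $\dim S/\fq=d$, then
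\begin{equation}\label{eq:bennett}
H^{(d)}_{S_\fq}(j)\le H_S(j)\quad\text{for all }j .
\end{equation}

\begin{theorem}\label{thm:uniform}
Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism with closed fiber $F$, and let $j,c\ge1$. Suppose that one of the following holds:
\begin{enumerate}
\item $H_R(j)\le\binom{j+c}c$;
\item $H_S(j)<\binom{j+c}c$;
\item $\edim F-\dim F\le c$.
\end{enumerate}
Then $H_R(j)\le4\cdot3^c\,c!\cdot H_S(j)$.
\end{theorem}

\begin{proof}
If (1) holds and (2) does not, then $H_R(j)\le H_S(j)$. So we may assume (2) or (3). We may also assume that $S$ is complete. Choose a minimal prime $\fq$ of $\fm S$ with $\dim S/\fq=\dim F$. The map $R\to S_\fq$ is flat and local, with Artinian closed fiber $F_\fq$. By \eqref{eq:bennett} we have $H_{S_\fq}(j)\le H_S(j)$. The same inequality for $F$, in degree one, gives $\edim F_\fq+\dim F\le\edim F$. Thus Theorem \ref{thm:artinian} applies to $R\to S_\fq$. As the Loewy length of $F_\fq$ is at most its length, we obtain
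\[
H_R(j)\le\big((c+1)^c+3^{c+1}c!\big)H_S(j).
\]
Finally, $(c+1)^c/c!=\prod_{i=1}^c(1+1/i)^i\le3^c$.
\end{proof}

We record three consequences.

\begin{corollary}\label{cor:universal}
Let $R\to S$ be a flat local homomorphism, let $j\ge1$, and put $h=H_S(j)$. Then $H_R(j)\le4\cdot3^h\,h!\,h$.
\end{corollary}

\begin{proof}
If $h=0$, then $\fn^j=0$, so $\fm^j=0$. Otherwise condition (2) of Theorem \ref{thm:uniform} holds with $c=h$.
\end{proof}

\begin{corollary}\label{cor:long}
Let $R\to S$ be a flat local homomorphism whose closed fiber $F$ is Artinian of Loewy length $s$. Suppose that $l(F)\ge(c+1)^cs+3^{c+1}s^c$ for some $c\ge1$. Then $H_R(j)\le H_S(j)$ for every $j$ with $H_R(j)\le\binom{j+c}c$. In particular, this holds for all $j$ if $\edim R\le c+1$.
\end{corollary}

\begin{proof}
There is nothing to prove if $j=0$ or $H_S(j)\ge\binom{j+c}c$. Otherwise apply Theorem \ref{thm:artinian}(a).
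\end{proof}

The next statement requires no excellence hypothesis.

\begin{corollary}\label{cor:localization}
Let $R$ be a local ring, and let $j,c\ge1$ satisfy $H_R(j)<\binom{j+c}c$. Then $H_{R_\fp}(j)\le4\cdot3^c\,c!\cdot H_R(j)$ for every prime ideal $\fp$ of $R$.
\end{corollary}

\begin{proof}
Let $\fq$ be a prime of $\widehat R$ lying over $\fp$. Then $H_{\widehat R_\fq}(j)\le H_R(j)$ by \eqref{eq:bennett}, so Theorem \ref{thm:uniform}(2) applies to $R_\fp\to\widehat R_\fq$.
\end{proof}

\section{Removing the constant: fibers defined by large powers}

Our aim in this section is the second part of Theorem B.

\begin{theorem}\label{thm:thick}
Let $(P,\fp)$ be a regular local ring of dimension $c\ge2$ containing a field, and let $J$ be a parameter ideal with $\fp^t\subseteq J$. Let $I$ be an ideal such that
\[
J^{a+r}\subseteq I\subseteq J^a,\qquad\text{where } r\ge0\text{ and }a\ge8ct(r+1).
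\]
If $(R,\fm)\to(S,\fn)$ is a flat local homomorphism with closed fiber $F\cong P/I$, then $H_R(j)\le H_S(j)$ for all $j$.
\end{theorem}

We first make some reductions. Fix $j\ge1$. Replacing $S$ by $S[T]_{\fn S[T]}$ and $P$ by $P[T]_{\fp P[T]}$, and reducing modulo $\fm^{j+1}$, we may assume that $K=S/\fn$ is infinite and that $\fm^{j+1}=0$. Then $S$ is Artinian.

By \cite[Section 1]{AFH94} there is a minimal Cohen factorization $R\to A\to S$. This means that $A$ is a complete local ring, flat over $R$, that $S=A/L$ for an ideal $L$, and that $A/\fm A$ is regular of dimension $\edim F=c$. A coefficient field of $F$ and minimal generators of its maximal ideal lift to both $A/\fm A$ and $\widehat P$. These two rings are therefore isomorphic, compatibly with their maps to $F$. So we may assume that
\[
P=A/\fm A\qquad\text{and}\qquad I=LP.
\]

Choose $x_1,\dots,x_c\in A$ lifting generators of $\fp$, and put $\fx=(x_1,\dots,x_c)$. Let $\fg\subseteq\fx$ be generated by lifts of $c$ generators of $J$. Write $N_i=\fm^i/\fm^{i+1}$; tensor products with $N_i$ are taken over $R/\fm$. Since $A$ and $S$ are flat over $R$,
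\begin{equation}\label{eq:flat}
\begin{gathered}
\fm^iA/\fm^{i+1}A=N_i\otimes P,\qquad\fm^iS/\fm^{i+1}S=N_i\otimes F,\\
L\cap\fm^iA=\fm^iL .
\end{gathered}
\end{equation}
By \cite[Corollary to Theorem 22.5]{Mat86}, the ideals $\fx$ and $\fg$ are generated by regular sequences, and $A/\fx$ and $A/\fg$ are flat over $R$. Hence $A/\fx^u$ and $A/\fg^u$ are flat over $R$ for all $u$. This notation is kept until the end of the proof of Theorem \ref{thm:thick}.

\subsection{A criterion}
In the next proposition, condition (1) ensures that the last few powers of $\fm$ satisfy no relations of low degree in the $x_i$. Condition (2) limits how much the earlier powers can contribute to $\fn^j$.

\begin{proposition}\label{prop:criterion}
Suppose that there are integers $b\ge1$ and $k\ge0$ such that
\begin{enumerate}
\item $L\subseteq\fx^{cb}+\fm^{k+1}A$;
\item $\fx^{bn}\subseteq L+\fm^{n+1}A$ for all $n>k$.
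\end{enumerate}
Then $H_R(j)\le H_S(j)$.
\end{proposition}

\begin{proof}
Put $q=cb$, $i_0=\max\{j-k,0\}$ and $\overline S=S/\fx^q\fm^{i_0}S$. By (1) and \eqref{eq:flat}, we have $L\cap\fm^{i_0}A\subseteq\fx^q\fm^{i_0}A$. Hence
\[
\fm^{i_0}\overline S\cong\fm^{i_0}A/\fx^q\fm^{i_0}A\cong\fm^{i_0}\otimes_RA/\fx^q .
\]
It follows that $\fm^i\overline S/\fm^{i+1}\overline S\cong N_i\otimes P/\fp^q$ for $i\ge i_0$. Let $\lambda_u$ be the number of monomials in $c$ variables of degree at least $u$ and less than $q$. The ideal
\[
D=\sum_{i=i_0}^j\fm^i\fx^{j-i}\,\overline S\subseteq\fn^j\overline S
\]
is annihilated by $\fx^q$. Intersecting it with the ideals $\fm^i\overline S$ shows that
\begin{equation}\label{eq:D}
l(D)\ge\sum_{i=i_0}^jH_R(i)\,\lambda_{j-i}.
\end{equation}

Regard $G=\gr_\fn\overline S$ as a module over $Q=K[Y_1,\dots,Y_c]$, with $Y_i$ acting as the class of $x_i$. Let $V_i\subseteq G_i$ be the $K$-span of the classes of the elements of $\fm^i$. Then $\dim_KV_i\le H_R(i)$ and $G=\sum_{i\le j}QV_i$. Put $h'=\dim_KV_j$.

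Let $E$ be the ideal of initial forms of $D$. It has length $l(D)$, is annihilated by $Q_q$, and contains the $Q$-submodule
\[
U=\sum_{i=i_0}^jQ_{\ge j-i}V_i .
\]
As $Q_qV_i=0$ for $i\ge i_0$, we have $l(U)\le h'\lambda_0+\sum_{i=i_0}^{j-1}H_R(i)\lambda_{j-i}$. Comparing this with \eqref{eq:D} gives
\begin{equation}\label{eq:lower}
l(E/U)\ge(H_R(j)-h')\,\lambda_0 .
\end{equation}

We now bound $E/U$ from above, as a submodule of $M=G_{\ge j}/U$. The module $M$ is the sum of the images of $Q_{\ge j-i}\,\nu$, where $i<i_0$ and $\nu$ runs through a basis of $V_i$. For such an $i$ we have $n=j-i>k$, so (2) gives $Q_{bn}\,\nu=0$. Adding these submodules one at a time, we obtain a filtration of $M$. Each factor has the form $B_{[n,bn]}$, shifted so that it is generated in degree $j$, where $B$ is a graded quotient ring of $Q$. For a general $z\in Q_1$, Lemma \ref{lem:growth} with $e=c-1$ gives
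\[
l\big(B_{[n,bn]}/zB_{[n,bn]}\big)\le b^{c-1}H_B(n).
\]
Summing over the factors, we get
\[
l(M/zM)\le b^{c-1}\dim_KM_j\le b^{c-1}(H_S(j)-h').
\]
Since $z^q$ annihilates $E/U$, inequality \eqref{eq:dilworth} yields
\begin{equation}\label{eq:upper}
l(E/U)\le q\,b^{c-1}(H_S(j)-h').
\end{equation}
Finally, $\lambda_0=\binom{q+c-1}{c}\ge q^c/c!\ge q\,b^{c-1}$, because $c^{c-1}\ge c!$. So \eqref{eq:lower} and \eqref{eq:upper} show that $H_R(j)-h'\le H_S(j)-h'$.
\end{proof}

\subsection{Lifting the equations of the fiber}
It remains to verify the conditions of Proposition \ref{prop:criterion}. We do so by a weighted variant of Herzog's argument for tangential flatness \cite{Her94}, with the $J$-adic filtration in place of the $\fp$-adic one. The argument requires the following vanishing statement.

\begin{lemma}\label{lem:vanishing}
Let $\mathcal G=C[Y_1,\dots,Y_c]$ be a polynomial ring over a ring $C$, with $c\ge2$. Let $\fb$ be a homogeneous ideal with $\mathcal G_{\ge a+r}\subseteq\fb\subseteq\mathcal G_{\ge a}$, where $a\ge1$ and $r\ge0$. Then every homogeneous $\mathcal G$-linear map $\psi\colon\fb\to\mathcal G/\fb$ of degree at most $-r-2$ is zero.
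\end{lemma}

\begin{proof}
In degrees less than $a$ we identify $\mathcal G/\fb$ with $\mathcal G$. If $m$ is a monomial of degree $a+r-1$, then the equality $Y_k\psi(Y_im)=Y_i\psi(Y_km)$ takes place in degree less than $a$, so it holds in $\mathcal G$. Consequently the Laurent polynomial $\psi(m')/m'$ is the same for all monomials $m'$ of degree $a+r$. Taking $m'=Y_1^{a+r}$ and $m'=Y_2^{a+r}$ shows that it is a polynomial. Its degree is negative, so it is zero. Thus $\psi$ vanishes on $\mathcal G_{\ge a+r}$.

If $f\in\fb$ has degree $u<a+r$, then $Y_1^{a+r-u}\psi(f)=0$. This equality again holds in $\mathcal G$, so $\psi(f)=0$.
\end{proof}

By convention, a power of an ideal with nonpositive exponent is the unit ideal. Set $w=r+1$ and
\[
W^u=\sum_{e\ge0}\fm^e\fg^{u-we}\subseteq A .
\]
Then $W^uW^{u'}\subseteq W^{u+u'}$. Flatness of $A/\fg^u$ gives $\fg^u\cap\fm^iA=\fm^i\fg^u$ for all $u$ and $i$. By induction on $i$, it follows that
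\begin{equation}\label{eq:W}
W^u\cap\fm^iA=\sum_{e\ge i}\fm^e\fg^{u-we}.
\end{equation}

\begin{proposition}\label{prop:lift}
For every $u$, each element of $I\cap J^u$ lifts to an element of $L\cap W^u$. Moreover,
\[
L\subseteq W^a\qquad\text{and}\qquad W^{a+r+wn}\subseteq L+\fm^{n+1}A\quad\text{for all }n\ge0 .
\]
\end{proposition}

\begin{proof}
We show by induction on $i\ge1$ that, for all $u$, the ideal
\[
Z^u=W^u\cap(L+\fm^iA)
\]
maps onto $I\cap J^u$. Since $\fm$ is nilpotent, this proves the first assertion. The case $i=1$ is clear. Assume the statement for $i$, and let
\[
\theta\colon L+\fm^iA\longrightarrow\fm^iS/\fm^{i+1}S=N_i\otimes F
\]
be the natural map. Its kernel is $L+\fm^{i+1}A$.

\begin{claim}\label{claim:theta}
We have $\theta(Z^u\cap\fm A)\subseteq N_i\otimes J^{u-wi}F$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $z\in Z^u\cap\fm^eA$ with $1\le e<i$. By \eqref{eq:W}, the class of $z$ in $N_e\otimes P$ lies in $N_e\otimes J^{u-we}$. It maps to zero in $N_e\otimes F$, so it lies in $N_e\otimes(I\cap J^{u-we})$. By the inductive hypothesis, some $z'\in\fm^eZ^{u-we}$ has the same class. Then $z-z'\in Z^u\cap\fm^{e+1}A$, and $\theta(z')=0$ because $z'\in L+\fm^{i+1}A$. Repeating this step, we may assume that $z\in W^u\cap\fm^iA$. The claim then follows from \eqref{eq:W}.
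\end{proof}

By Claim \ref{claim:theta}, $\theta$ induces $P$-linear maps
\[
\varphi_u\colon I\cap J^u\longrightarrow N_i\otimes(F/J^{u-wi}F).
\]
They are compatible in two ways. First, $\varphi_u(f)$ is the reduction of $\varphi_{u+1}(f)$ when $f\in I\cap J^{u+1}$. Second, $\varphi_{u+u'}(gf)=g\varphi_u(f)$ when $g\in J^{u'}$. If $\varphi_u(f)=0$, then a lift of $f$ in $Z^u$ can be corrected by an element of $\fm^i\fg^{u-wi}$ so that it lies in $\ker\theta$. To complete the induction it therefore suffices to show that every $\varphi_u$ is zero.

Let $\delta\ge0$ be the least integer such that, for all $u$, the image of $\varphi_u$ lies in
\[
N_i\otimes(J^{u-wi-\delta}F/J^{u-wi}F).
\]
Such an integer exists: $a+r$ has this property, because $I\cap J^u=J^{u-a-r}(I\cap J^{a+r})$ for $u\ge a+r$. Suppose that $\delta>0$. Let $\mathcal G=\gr_JP=(P/J)[Y_1,\dots,Y_c]$, and let $\fb\subseteq\mathcal G$ be the ideal of initial forms of $I$, so that $\mathcal G/\fb=\gr_JF$. Taking $\varphi_u$ modulo $J^{u-wi-\delta+1}$ defines a $\mathcal G$-linear map
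\[
\fb\longrightarrow N_i\otimes\mathcal G/\fb
\]
of degree $-wi-\delta\le-r-2$. It is nonzero by the minimality of $\delta$, and this contradicts Lemma \ref{lem:vanishing}. Hence $\delta=0$, and the first assertion is proved.

By \eqref{eq:flat} we have $L/\fm L=I$, so $L$ is generated by any lifts in $L$ of generators of $I$. As $I\subseteq J^a$, we get $L\subseteq W^a$.

Finally, if $u\ge a+r$, then $J^u\subseteq I$, so the first assertion gives $\fg^u\subseteq L+(W^u\cap\fm A)$. In view of \eqref{eq:W}, this implies
\[
W^u\cap\fm^iA\subseteq L+(W^u\cap\fm^{i+1}A)\quad\text{whenever }u-wi\ge a+r .
\]
For $u=a+r+wn$, we apply this with $i=0,1,\dots,n$ to obtain the last inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
We check the conditions of Proposition \ref{prop:criterion} for $b=4tw$ and $k=\lfloor a/(2w)\rfloor$. By hypothesis, $a-wk\ge a/2\ge cb$. Proposition \ref{prop:lift} then gives
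\[
L\subseteq W^a\subseteq\fg^{a-wk}+\fm^{k+1}A\subseteq\fx^{cb}+\fm^{k+1}A,
\]
which is (1). If $n>k$, then $a<2wn$, so $a+r+wn\le4wn$. Since $\fx^t\subseteq\fg+\fm A\subseteq W^1$, we obtain
\[
\fx^{bn}\subseteq W^{4wn}\subseteq W^{a+r+wn}\subseteq L+\fm^{n+1}A,
\]
which is (2).
\end{proof}

\begin{corollary}\label{cor:powers}
Let $(P,\fp)$ be a regular local ring of dimension $c\ge2$ containing a field, and let $\fa$ be a $\fp$-primary ideal. Suppose that $n\ge8c^2e(\fa)+c-1$ and $\fa^n\subseteq I\subseteq\overline{\fa^n}$. Then $H_R(j)\le H_S(j)$ for all $j$ and every flat local homomorphism $R\to S$ with closed fiber $P/I$.
\end{corollary}

\begin{proof}
As before, we may assume that the residue field of $P$ is infinite. Let $J$ be a minimal reduction of $\fa$. Since $l(P/J)=e(\fa)$, we have $\fp^{e(\fa)}\subseteq J$. The Brian\c{c}on--Skoda theorem \cite{LS81} gives
\[
J^n\subseteq I\subseteq\overline{J^n}\subseteq J^{n-c+1}.
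\]
Now apply Theorem \ref{thm:thick} with $t=e(\fa)$, $r=c-1$ and $a=n-c+1$.
\end{proof}

\end{document}
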